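\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pro}{\mathscr{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of the reduction theorem\\ for the Procesi bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\Gamma\subset\mathrm{SL}_2(\C)$ be a finite group. Bellamy and Paegelow
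proved that the fiber of the Procesi bundle at a $\Gamma$-fixed point of the
Hilbert scheme of $n$ points in $\C^2$ is induced from its fiber at an isolated
fixed point of a smaller Hilbert scheme. We deduce this from one inclusion of
finite subschemes of $(\C^2)^n$ and a count of lengths. We also prove directly,
without quiver varieties or root systems, the description of the components of
the fixed locus on which the statement depends.

\section{Introduction}
The Procesi bundle is a vector bundle of rank $n!$ on the Hilbert scheme $\Hb_n$
of $n$ points in the plane, with a fiberwise action of the symmetric group
$\Sym_n$. At an ideal fixed by a finite subgroup $\Gamma$ of
$\mathrm{SL}_2(\C)$, the fiber is a representation of $\Sym_n\times\Gamma$. The
reduction theorem of Bellamy and Paegelow \cite[Theorem 3.4]{BP} computes all
these representations from those at isolated fixed points. This article gives a
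simpler proof of that theorem, for every $\Gamma$ and every fixed ideal. We
first recall the objects involved and the known results about them that we use.
The statement is in Section~\ref{sec:procesi}.

\subsection{The Hilbert scheme}
Put $R=\C[x,y]$. The points of $\Hb_n$ are the ideals $I\subset R$ of colength
$n$. We call $V(I)$ the support of $I$, and $\dim(R/I)_v$ its multiplicity at
$v\in\C^2$. The Hilbert--Chow morphism is
\[
\sigma_n\colon\Hb_n\to(\C^2)^n/\Sym_n,\qquad
I\mapsto\sum_{v\in V(I)}\dim(R/I)_v\,[v].
\]
Two classical results will be used; see \cite[Chapter 1]{Nak99} for both.
\begin{itemize}
\item[(A)] The variety $\Hb_n$ is smooth and irreducible of dimension $2n$
(Fogarty \cite{Fog}). Its tangent space at $I$ is
$T_I=\mathrm{Hom}_R(I,R/I)$, and $\sigma_n$ is proper.
\item[(B)] The form $\sum_i dx_i\wedge dy_i$ on the locus of $n$ distinct points
extends to a holomorphic symplectic form $\eta$ on $\Hb_n$ (Fujiki, Beauville
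\cite{Bea}).
\end{itemize}
A disjoint union of finite flat families is finite and flat. The universal
property of the Hilbert scheme therefore gives the following.
\begin{itemize}
\item[(C)] The rule $(I,I')\mapsto I\cap I'$ is a morphism to $\Hb_{a+b}$ from
the open subset of $\Hb_a\times\Hb_b$ on which the two supports are disjoint.
\end{itemize}

\subsection{The Procesi bundle}\label{sec:procesi}
The isospectral Hilbert scheme is the closed subset
\[
\X_n=\{(I,u)\in\Hb_n\times(\C^2)^n\mid\sigma_n(I)=[u_1]+\dots+[u_n]\}
\]
with its \emph{reduced} scheme structure. It is stable under
$\Sym_n\times\mathrm{GL}_2(\C)$, where $\Sym_n$ acts trivially on $\Hb_n$.
\begin{itemize}
\item[(D)] The projection $\rho_n\colon\X_n\to\Hb_n$ is finite and flat of
degree $n!$ (Haiman \cite{H01}, \cite[Theorem 5.2.1]{H03}).
\end{itemize}
This is what makes $\Pro^n:=\rho_{n*}\mathcal{O}_{\X_n}$ a vector bundle, the
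Procesi bundle. Write $Z(I)$ for the scheme-theoretic fiber $\rho_n^{-1}(I)$,
regarded as a closed subscheme of $(\C^2)^n$. It has length $n!$, and the fiber
of $\Pro^n$ at $I$ is its coordinate ring:
\[
\Pro^n_{|I}=\C[Z(I)].
\]

Let $\ell=|\Gamma|$. Denote by $U_r\subset(\C^2)^r$ the dense open set of tuples
$z=(z_1,\dots,z_r)$ of nonzero points lying in distinct $\Gamma$-orbits, and by
$J_z$ the radical ideal of $\Gamma z_1\cup\dots\cup\Gamma z_r$.

\begin{mainthm}[Bellamy--Paegelow]
Let $\cC$ be an irreducible component of $\Hb_n^\Gamma$.
\begin{itemize}
\item[\textup{(i)}] One has $\dim\cC=2r$ for an integer $r$ with
$g:=n-r\ell\geq0$. There is a unique isolated point $I_0$ of $\Hb_g^\Gamma$ such
that $I_0\cap J_z\in\cC$ for all $z\in U_r$, and a general point of $\cC$ has
this form.
\item[\textup{(ii)}] Take any $z\in U_r$, list the points of $V(J_z)$ as
$q\in(\C^2)^{r\ell}$, and let $S_p\subset\Sym_n\times\Gamma$ be the stabilizer
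of $p=(0,\dots,0,q)\in(\C^2)^n$. There is an isomorphism
$\psi\colon S_p\to\Sym_g\times\Gamma$ such that, for every $I\in\cC$,
\[
\Pro^n_{|I}\simeq\Ind_{S_p}^{\Sym_n\times\Gamma}\bigl(\psi^*\Pro^g_{|I_0}\bigr)
\quad\text{as $(\Sym_n\times\Gamma)$-modules.}
\]
\end{itemize}
\end{mainthm}

Part (ii) is the reduction theorem, and (i) is its setting. The idea of our proof
of (ii) is that $Z(I_0\cap J_z)$ contains $Z(I_0)\times\{q\}$, simply because
$\X_g$ is reduced. This subscheme has length $g!$ and has $n!/g!$ disjoint
translates, so the translates fill $Z(I_0\cap J_z)$.

Of the theory of $\X_n$ we use only (D). That fact is presupposed by the
statement and cannot be avoided: for trivial $\Gamma$, the theorem implies that
all fibers of $\rho_n$ have length $n!$.

\subsection{Earlier work}
The only previous proof of (ii) known to us is the one in \cite{BP}. We keep its
plan, which is to work at the point $I_0\cap J_z$ and to split the fiber along
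the orbit of $p$. An earlier induction formula of this kind, for coinvariant
algebras, is due to Bonnaf\'e, Lehrer and Michel \cite[Theorem 4.6]{BLM}.

Most of the work in \cite{BP} goes into identifying the summand at $p$. It uses
Haiman's local product decomposition of $\X_n$ \cite[Lemma 3.3.1]{H01}, an
\'etaleness statement obtained from Weyl's generators of
$\C[(\C^2)^n]^{\Sym_n}$, a semisimplicity argument, and the computation of an
annihilator in a local ring. Here Lemma~\ref{lem:incl} and the count of lengths
replace the seven intermediate results \cite[3.5--3.11]{BP}. The map in
Lemma~\ref{lem:incl} is a restriction of the one in Haiman's decomposition, but
we need only that it is a morphism, and we prove this.

In \cite{BP}, part (i) is derived from Paegelow's classification of the
components by quiver varieties and affine root systems \cite{Pae}; the cyclic
case is due to Gordon \cite[Lemma 7.8]{Gor}. We minimize the multiplicity at the
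origin instead. Lemma~\ref{lem:point}, which we use for this, is a version of
the familiar fact that the central fiber of a conical symplectic resolution is
isotropic (cf.\ \cite[Theorem 5.8]{Nak94}). The isolated fixed points are also
studied by Gyenge \cite{Gye}, who calls them rigid.

\subsection{Notation}
Schemes are of finite type over $\C$, and points are closed points. By
convention $\Hb_0=\{R\}$ and $\X_0$ are points, and $\Pro^0=\C$. Since $\Gamma$
is finite and $\Hb_n$ is smooth, $\Hb_n^\Gamma$ is smooth with tangent space
$T_I^\Gamma$ at $I$. In particular, its irreducible components are disjoint. An
element of finite order in $\mathrm{SL}_2(\C)$ with eigenvalue $1$ is the
identity, so $\Gamma$ acts freely on $\C^2\setminus\{0\}$.

\medskip
Section~\ref{sec:comp} proves (i) and Section~\ref{sec:red} proves (ii). A
reader who knows the description of the components can go straight to
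Section~\ref{sec:red}. Section~\ref{sec:A}, which is not needed for the theorem,
recovers the formula in terms of cores when $\Gamma$ is cyclic.

\section{Irreducible components of $\Hb_n^\Gamma$}\label{sec:comp}
In this section we prove part (i). Let $I\in\Hb_n^\Gamma$ have multiplicity $g$
at the origin. Choose one point in each $\Gamma$-orbit of $V(I)\setminus\{0\}$.
Let $K\in\Hb_g^\Gamma$ be the part of $I$ supported at the origin, and let
$L\in\Hb_r$ be the part supported at the chosen points. Then
\begin{equation}\label{eq:split}
I=K\cap\bigcap_{\gamma\in\Gamma}\gamma L,\qquad n=g+r\ell,
\end{equation}
and these $\ell+1$ ideals have disjoint supports. Splitting
$\mathrm{Hom}_R(I,R/I)$ according to its support gives
$T_I=T_K\oplus\bigoplus_\gamma T_{\gamma L}$, where $\Gamma$ permutes the last
$\ell$ summands simply transitively. Hence
$T_I^\Gamma\simeq T_K^\Gamma\oplus T_L$, that is,
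\begin{equation}\label{eq:dim}
\dim_I\Hb_n^\Gamma=\dim_K\Hb_g^\Gamma+2r.
\end{equation}

\begin{lemma}\label{lem:point}
A component $\cD$ of $\Hb_g^\Gamma$ is a point if and only if
$\sigma_g(\cD)=\{g[0]\}$.
\end{lemma}
\begin{proof}
The group of scalars $\C^\times$ is connected and commutes with $\Gamma$, so it
preserves $\cD$. If $\cD=\{K\}$, then the finite set $V(K)$ is
$\C^\times$-stable, hence contained in $\{0\}$.

Conversely, suppose that $\sigma_g(\cD)=\{g[0]\}$. Then $\cD$ is compact by (A).
For $a\in\mathrm{GL}_2(\C)$ one has $a^*\eta=\det(a)\eta$, since this holds on
the dense locus of distinct points. Thus $\eta$ is $\Gamma$-invariant. For
$K\in\cD$, the space $T_K^\Gamma$ is therefore orthogonal to the other isotypic
components of $T_K$, so $\eta$ is nondegenerate on $\cD$. It follows that
$\dim\cD=2k$ is even and that $(\eta\wedge\bar\eta)^k$ is a volume form on
$\cD$, with finite nonzero integral. The scalar $2$ acts on $\cD$
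biholomorphically, so it preserves this integral. It also multiplies the form by
$16^k$. Hence $k=0$.
\end{proof}

\begin{prop}\label{prop:comp}
Let $n=g+r\ell$ with $g,r\geq0$, and let $I_0$ be an isolated point of
$\Hb_g^\Gamma$. The ideals $I_0\cap J_z$, for $z\in U_r$, lie in one component
of $\Hb_n^\Gamma$. This component has dimension $2r$, and they cover a dense
open subset of it. Every component arises in this way from exactly one pair
$(r,I_0)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:point}, $V(I_0)\subset\{0\}$. By (C), $z\mapsto I_0\cap J_z$
is then a morphism $U_r\to\Hb_n^\Gamma$, and its fibers are finite. As $U_r$ is
irreducible, the image lies in one component, which has dimension
$2r=\dim U_r$ by \eqref{eq:dim}. So the image contains a dense open subset of
this component. The component determines $r$ through its dimension, and it
determines $I_0$ as the part at the origin of a general point.

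Now let $\cC$ be any component. Choose $I\in\cC$ whose multiplicity $g$ at the
origin is minimal, and write it as in \eqref{eq:split}. Let $\cD$ be the
component of $\Hb_g^\Gamma$ through $K$. Let $\Omega\subset\cD\times\Hb_r$ be
the open set of pairs $(K',L')$ for which $K'$ and the $\ell$ ideals $\gamma L'$
have pairwise disjoint supports. It is irreducible and contains $(K,L)$. So, by
(C),
\begin{equation}\label{eq:inC}
K'\cap\bigcap_{\gamma\in\Gamma}\gamma L'\in\cC
\qquad\text{for all }(K',L')\in\Omega.
\end{equation}
Given $K'\in\cD$, choose $z\in U_r$ with all $z_i\notin V(K')$, and take for
$L'$ the radical ideal of $\{z_1,\dots,z_r\}$. Then \eqref{eq:inC} says that
$K'\cap J_z\in\cC$. This ideal has the same multiplicity at the origin as $K'$.
Since $K'$ has colength $g$, minimality forces $\sigma_g(K')=g[0]$. By
Lemma~\ref{lem:point}, $\cD=\{K\}$. Thus $K$ is isolated, and $\cC$ arises from
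$(r,K)$.
\end{proof}

This proves (i). It also shows that $\cC\mapsto I_0$ is a bijection from the
components of $\Hb_n^\Gamma$ of dimension $2r$ to the isolated points of
$\Hb_{n-r\ell}^\Gamma$.

\section{The reduction theorem}\label{sec:red}
In this section we prove part (ii). Fix $\cC$, $r$, $g$, $I_0$, $z$, $q$ and $p$
as in the introduction, and put $G=\Sym_n\times\Gamma$ and $J=J_z$. Recall that
$V(I_0)\subset\{0\}$.

An element of $S_p$ preserves the set of positions at which $p$ vanishes. It
therefore has the form
$(w_1,w_2,\gamma)\in\Sym_g\times\Sym_{r\ell}\times\Gamma$, and the only
condition on it is $(w_2,\gamma)q=q$. The entries of $q$ are distinct and are
permuted by $\Gamma$, so each $\gamma$ admits exactly one such $w_2$. Hence
\[
\psi\colon S_p\to\Sym_g\times\Gamma,\qquad(w_1,w_2,\gamma)\mapsto(w_1,\gamma)
\]
is an isomorphism, and
\begin{equation}\label{eq:equiv}
s\cdot(u,q)=(\psi(s)\cdot u,\,q)\qquad\text{for all }s\in S_p,\ u\in(\C^2)^g.
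\end{equation}

\begin{thm}\label{thm:red}
For every $I\in\cC$, the $G$-modules $\Pro^n_{|I}$ and
$\Ind_{S_p}^G\bigl(\psi^*\Pro^g_{|I_0}\bigr)$ are isomorphic.
\end{thm}

The proof needs one lemma. The schemes in it are usually not reduced, so the
inclusion cannot be tested on their points. It can be tested on points once
$I_0$ is allowed to move in $\Hb_g$, away from the fixed locus.

\begin{lemma}\label{lem:incl}
One has $Z(I_0)\times\{q\}\subset Z(I_0\cap J)$ as closed subschemes of
$(\C^2)^n$.
\end{lemma}
\begin{proof}
Let $W\subset\Hb_g$ be the open set of ideals whose support misses $V(J)$. It
contains $I_0$. By (C), there is a morphism
\[
\rho_g^{-1}(W)\to\Hb_n\times(\C^2)^n,\qquad(K,u)\mapsto\bigl(K\cap J,(u,q)\bigr).
\]
It sends every point into $\X_n$, because
$\sigma_n(K\cap J)=\sigma_g(K)+\sum_i[q_i]$. Its source is open in $\X_g$, hence
reduced, so it factors through the closed subscheme $\X_n$. Restricting to the
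scheme-theoretic fiber over $I_0$ shows that the closed immersion
$u\mapsto(u,q)$ maps $Z(I_0)$ into $Z(I_0\cap J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The group $G$ acts trivially on the connected variety $\cC$. The isotypic
summands of the vector bundle $\Pro^n|_{\cC}$ are vector bundles, and so have
constant rank. We may therefore assume that $I=I_0\cap J$.

Put $Y=Z(I_0)\times\{q\}$. This scheme has length $g!$ and is supported at the
single point $p$. By \eqref{eq:equiv}, it is $S_p$-stable and
$\C[Y]\simeq\psi^*\Pro^g_{|I_0}$. Its translates $hY$, for $h\in G/S_p$, are
supported at distinct points. By Lemma~\ref{lem:incl}, they all lie in the
$G$-stable scheme $Z(I)$. By the Chinese remainder theorem, the $G$-equivariant
restriction map
\[
\Pro^n_{|I}=\C[Z(I)]\longrightarrow\bigoplus_{h\in G/S_p}\C[hY]
=\Ind_{S_p}^G\C[Y]
\]
is surjective. Its source has dimension $n!$, and its target has dimension
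$[G:S_p]\,g!=n!$. So it is an isomorphism.
\end{proof}

\begin{rmk}
In \cite[Theorem 3.4]{BP}, the component $\cC$ is labelled by the character $d$
of $R/I$, and $r=\frac12\dim\cC$ is written $\mathrm{wt}(d)$. The isolated point
is called $I_{d_0}$ there, and is specified as the only point of $\Hb_g^\Gamma$
with character $d_0=d-r\delta^\Gamma$, where $\delta^\Gamma$ corresponds to the
regular representation. Since
\begin{equation}\label{eq:char}
R/(I_0\cap J)\simeq R/I_0\oplus(\C\Gamma)^{\oplus r},
\end{equation}
our $I_0$ is that point. The isomorphism $\psi$ is also the one used there, so
the two statements agree.
\end{rmk}

\section{Combinatorial consequences in type $A$}\label{sec:A}
We finish by recovering \cite[Corollary 4.3]{BP}, again without the
classification by quiver varieties. Let $\zeta$ be a primitive $\ell$th root of
unity, and let $\Gamma=\mu_\ell$ be generated by
$\omega=\mathrm{diag}(\zeta,\zeta^{-1})$. Let $\tau$ be the character of
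$\mu_\ell$ with $\tau(\omega)=\zeta$. Write $I_\lambda$ for the monomial ideal
of a partition $\lambda$.

Suppose that $\lambda\vdash n$ has $\ell$-core $\kappa\vdash g$, and that
$n=g+r\ell$ with $r\geq1$. (If $r=0$, there is nothing to reduce.) Put
\[
w=(g+1,\dots,g+\ell)\cdots(n-\ell+1,\dots,n)\in\Sym_n,
\]
and let $\theta$ be the character of $\langle w\rangle$ with $\theta(w)=\zeta$.
Define $\Sym_g$-modules $M_j$ by
$\Pro^g_{|I_\kappa}=\bigoplus_{j=0}^{\ell-1}M_j\boxtimes\tau^j$.

\begin{cor}
There is an isomorphism of $(\Sym_n\times\mu_\ell)$-modules
\[
\Pro^n_{|I_\lambda}\simeq\bigoplus_{i,j=0}^{\ell-1}
\Ind_{\Sym_g\times\langle w\rangle}^{\Sym_n}
\bigl(M_j\boxtimes\theta^{i-j}\bigr)\boxtimes\tau^i .
\]
\end{cor}
\begin{proof}
Let $I_0$ be the isolated point attached to the component $\cC$ through
$I_\lambda$. The diagonal torus of $\mathrm{GL}_2(\C)$ is connected and commutes
with $\Gamma$, so it fixes $I_0$. Thus $I_0=I_\nu$ for a partition $\nu$. The
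eigenvalues of $\omega$ on $T_{I_\nu}$ are the $\zeta^{\pm h}$, where $h$ runs
over the hook lengths of $\nu$ \cite[Chapter 5]{Nak99}. None of them is $1$, so
$\nu$ is an $\ell$-core.

The $\Gamma$-module $R/I$ is constant along $\cC$. By \eqref{eq:char}, $\lambda$
therefore has the same multiset of contents modulo $\ell$ as the partition of
$n$ obtained by lengthening the first row of $\nu$. The latter has core $\nu$,
and partitions with the same contents modulo $\ell$ have the same $\ell$-core
\cite[Theorem 2.7.41]{JK}. Hence $\nu=\kappa$.

Order the entries of $q$ so that
$S_p=\Sym_g\times\langle(w^{-1},\omega)\rangle$. The character
$\theta^a\boxtimes\tau^i$ takes the value $\zeta^{i-a}$ at $(w^{-1},\omega)$. By
Frobenius reciprocity, inducing $\psi^*(M_j\boxtimes\tau^j)$ from $S_p$ to
$\Sym_g\times\langle w\rangle\times\mu_\ell$ gives
$\bigoplus_iM_j\boxtimes\theta^{i-j}\boxtimes\tau^i$. Now induce to
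$\Sym_n\times\mu_\ell$, sum over $j$, and apply Theorem~\ref{thm:red}.
\end{proof}

\end{document}
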